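\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ff}[1]{^{\underline{#1}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Fluctuations of characters on long cycles]{Gaussian fluctuations of characters of symmetric groups on long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Sniady proved that if the characters of representations of $S_q$ approximately factorize, then the character of a random irreducible component on a fixed cycle is asymptotically Gaussian. We let the length $l$ of the cycle grow. Under a uniform version of factorization we prove convergence to the Gaussian law, with all moments, for $l\le q^{1/6-\eps}$. The exponent $1/6$ is optimal for moments, but convergence in distribution can last longer. For the left-regular representation we find the limit law in the whole range $2\le l\le q$. Kerov's central limit theorem holds for $l\le q^{1/3-\eps}$, the standardized character tends to zero for $l\ge q^{1/3+\eps}$, and in between the limit is Gaussian with an explicit variance, equal to $1/2$ for $l\asymp q^{1/3}$.
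\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characters of a random irreducible component}
A representation $\rho$ of $S_q$ defines a random Young diagram $\lambda$, whose probability is proportional to the dimension of the corresponding isotypic component. Let $\chi^\lambda(\sigma_l)$ be its normalized character on a cycle of length $l$. For the left-regular representation $\lambda$ has the Plancherel distribution, and Kerov's theorem \cite{Ker93,IO} says that for fixed $l\ge2$
\begin{equation}\label{eq:W}
W_{q,l}=\sqrt{q\ff{l}/l}\;\chi^\lambda(\sigma_l),\qquad q\ff{l}=q(q-1)\cdots(q-l+1),
\end{equation}
converges to the standard Gaussian law. \'Sniady \cite{Sn} proved Gaussian fluctuations for all sequences of representations whose characters approximately factorize.

His theorem has since been carried over to Jack characters \cite{DS,CDM} and to spin representations \cite{MS}. Raposo \cite{Rap} gave necessary and sufficient conditions for a central limit theorem in the sense of moments, as well as a multilevel version. Fulman \cite{Ful06,Ful08} obtained error terms in Kerov's theorem. In these results the cycles are fixed while $q\to\infty$.

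\subsection{Long cycles}
For permutations which grow with $q$ there are good upper bounds on characters \cite{RS,FS}. Rattan and \'Sniady \cite[Section 1]{RS} asked how far the cumulant estimates and the leading terms found in \cite{Sn} remain valid for such permutations. We know of no earlier central limit theorem for cycles whose length is a power of $q$, even for the Plancherel measure.

Our first result, Theorem \ref{thm:cum}, is a non-asymptotic form of the implication in \cite[Theorem and Definition 3.1]{Sn} that yields Gaussian fluctuations. The difficulty is that the variance of a character depends exponentially on $l$, so that one cannot afford to lose a factor $C^l$. The right exponential rate turns out to be given by the radius of univalence of the generating function of free cumulants. We obtain Gaussian fluctuations for $l\le q^{1/6-\eps}$ (Theorem \ref{thm:clt}). Beyond $q^{1/6+\eps}$ the fourth moment can explode (Proposition \ref{prop:sharp}).

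\subsection{Where Kerov's theorem ends}
An explosion of moments does not rule out convergence in distribution. For the Plancherel measure $W_{q,l}$ has mean $0$ and variance $1$ for all $2\le l\le q$. Theorem \ref{thm:all} states that, uniformly in this range, its law is close to the centered Gaussian law of variance
\begin{equation}\label{eq:v}
v_{q,l}=\Phi\Bigg(\frac{\log (q/l^3)}{\sqrt{\tfrac23\log q}}\Bigg),
\end{equation}
where $\Phi$ is the standard Gaussian distribution function. This also gives the limiting spectral distribution of the Cayley graph of $S_q$ generated by all $l$-cycles. The result extends to representations close to the left-regular one. For other representations we do not determine how far beyond $q^{1/6}$ convergence in distribution persists.

\subsection{Genus expansion and multiplicative chaos}
For the first result we start from the genus expansion of \cite{Sn} and reduce maps to schemes, as in the work of Okounkov \cite{Oko} and of Feldheim and Sodin \cite{FeS} on spectral edges.

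For the second we use Fulman's martingale \cite{Ful06}. Its bracket behaves like the total mass of a multiplicative chaos, which becomes critical at $l=q^{1/3}$. Najnudel, Paquette and Simm \cite{NPS} found a mechanism of this kind for secular coefficients of random unitary matrices. We study the underlying field along the characteristics of Kerov's differential model \cite{Ker99}, as Huang and Landon \cite{HL} did for Dyson Brownian motion. The truncated second moment method which we use is standard for multiplicative chaos \cite{Ber}, and the loss of half of the mass at a critical point is known for sums of independent exponentials \cite{BBM}.

\subsection{Overview of this article}
Section \ref{sec:prel} collects the known facts that we use. Section \ref{sec:res} contains the results and examples. The theorems on general representations are proved in Section \ref{sec:genus}, and the theorem on all cycle lengths in Section \ref{sec:all}. One technical proposition is left to Section \ref{sec:field}.

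\section{Preliminaries}\label{sec:prel}

\subsection{Normalized conjugacy classes and cumulants}
For a diagram $\lambda$ with $n$ boxes and $J=j_1+\dots+j_m$ put $\Sigma_{j_1,\dots,j_m}(\lambda)=n\ff{J}\chi^\lambda(\pi)$, where $\pi$ is a product of disjoint cycles of lengths $j_1,\dots,j_m$. This is the scalar by which the sum of all such products acts, each cycle being listed with a starting point.

As in \cite{Sn}, $k$ denotes classical cumulants, and the disjoint cumulants $k^\bullet$ are defined by
\[
\E\Sigma_{j_1,\dots,j_m}=\sum_{\pi}\prod_{B\in\pi}k^\bullet(\Sigma_{j_i}:i\in B),
\]
the sum being over the partitions of $\{1,\dots,m\}$. Cumulants of disjoint permutations are taken with the normalized character $\chi_\rho$ as the expectation.

\subsection{Transition measure and the Frobenius formula}
Let $G$ be the Cauchy transform of the transition measure of $\lambda$, and let $H=1/G$. Adding a box of content $x$ multiplies $H(z)$ by $1-(z-x)^{-2}$. The cotransition measure has Cauchy transform $(z-H(z))/n$; see \cite{Ker99,Ker00}.

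Fix $l\ge 2$, and put $b=(l-1)/2$ and
\[
V(z)=H(z-b)H(z-b+1)\cdots H(z+b).
\]
The poles of $V$ are simple. They lie at the points $a$ for which $\lambda$ has a removable rim hook with contents $a-b,\dots,a+b$. If $r_a$ is the residue and $\nu$ is the diagram left after removing the hook, then \cite[I.7, Example 7]{Mac}
\begin{equation}\label{eq:frob}
\Sigma_l=-\frac1l\sum_a r_a,\qquad |r_a|=l\sqrt{n\ff l}\,w_a,\qquad w_a=\sqrt{n\ff l}\,\frac{\dim\nu}{\dim\lambda}.
\end{equation}
We put $r_a=w_a=0$ if there is no such hook. Adding a box of content $x$ multiplies $V(z)$ by
\begin{equation}\label{eq:factor}
1-\frac{l}{(z-x)^2-b^2}.
\end{equation}

\subsection{Plancherel growth process}
Let $\lambda_0\subset\lambda_1\subset\cdots$ be the Plancherel growth process, with filtration $(\F_n)$ and $\E_n=\E(\,\cdot\mid\F_n)$. Given $\F_n$, the content $x_{n+1}$ of the next box is distributed according to the transition measure $\mu_n$ of $\lambda_n$. The sequence $\Sigma_l(\lambda_n)$ is a martingale \cite{Ful06}, and $\E\Sigma_l(\lambda_n)^2=l\,n\ff l$ by orthogonality of characters. The definition of $w_a$ gives, for every function $f$ on diagrams,
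\begin{equation}\label{eq:tilt}
\E\big[w_a(\lambda_n)^2f(\lambda_n)\big]=\E f(\lambda_{n-l}\cup\text{hook at }a),
\end{equation}
where $f$ on the right is read as $0$ if no such hook can be added. In particular $\E w_a^2\le1$.

An event has \emph{overwhelming probability} if its complement has probability $O(q^{-C})$ for every $C$. The first row of $\lambda_n$, centered by $2\sqrt n$ and divided by $n^{1/6}$, has bounded moments of all orders \cite{BDJ}. By symmetry so does the first column.

\subsection{Probabilistic tools}
If the first two cumulants of a sequence of random variables converge and all cumulants of sufficiently high order tend to zero, then the sequence converges to a Gaussian law with all moments (Janson \cite[Theorem 1]{Jan}).

Let $(d_n)$ be real martingale differences. Freedman's inequality \cite{Fre} bounds the probability that some partial sum exceeds $t$ in modulus by $2\exp(-t^2/(2s+2Mt))$, provided $|d_n|\le M$ and $\sum\E_nd_n^2\le s$. Burkholder's inequality gives $\E|\sum d_n|^p\le C_p\sum\E|d_n|^p$ for $1<p\le2$. Finally, if in a triangular array $\sum\E_nd_n^2$ tends in probability to a constant $v\ge0$ and $\sum\E d_n^4\to0$, then $\sum d_n$ converges to $N(0,v)$ \cite[Section 3.2]{HH}.

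\section{Representations with uniform factorization of characters}\label{sec:res}

\subsection{Uniform factorization and Gaussian fluctuations}
We say that a representation $\rho$ of $S_q$ has \emph{$(A,\beta)$-factorization up to length $N$} if
\begin{equation}\label{eq:hyp}
|k^\bullet(\Sigma_{j_1},\dots,\Sigma_{j_m})|\le A^m(m!)^3\beta^J q^{\frac{J-m+2}2}
\end{equation}
whenever $J=j_1+\dots+j_m\le N$. This is condition (3.2) of \cite{Sn} with explicit constants. A sequence $(\rho_q)$ has \emph{uniform factorization with rate $\beta$} if \eqref{eq:hyp} holds with $N=q^{1/6}$ and with $A$ independent of $q$.

Put $c_{j+1}=q^{-(j+1)/2}\E\Sigma_j$ for $j\le N$, and $c_{j+1}=0$ otherwise. Let $1/\tau_\rho$ be the radius of the largest disc centered at $0$ on which
\[
\frac1w+\sum_{j\ge1}c_{j+1}w^j
\]
is injective. Since $c_2=1$, the area theorem gives $\tau_\rho\ge1$. For $\tau\ge\tau_\rho$ define
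\begin{equation}\label{eq:D}
D(x,y)=1-\sum_{i,j\ge1}\frac{c_{i+j}}{\tau^{i+j}}x^iy^j,\qquad -\log D(x,y)=\sum_{i,j\ge1}\gamma_{ij}x^iy^j .
\end{equation}

\begin{theorem}\label{thm:cum}
Let $\rho$ have $(A,\beta)$-factorization up to length $N$. Let $\eps>0$ and $\tau\ge\max(\tau_\rho,(1+\eps)\beta)$. If $n\ge2$ and $L=l_1+\dots+l_n\le\min(N,q^{1/6-\eps})$, then
\begin{equation}\label{eq:cum}
|k(\Sigma_{l_1},\dots,\Sigma_{l_n})|\le C\,L^{3n-5}(\log L)^n\,\tau^Lq^{\frac{L-n+2}2}.
\end{equation}
For $n=2$, more precisely,
\begin{equation}\label{eq:cov}
\frac{\Cov(\Sigma_{l_1},\Sigma_{l_2})}{\tau^Lq^{L/2}}=l_1l_2\gamma_{l_1l_2}+O\Big((1+\eps)^{-L}+\frac{L^5\log^2L}q\Big).
\end{equation}
The constants depend only on $n$, $A$ and $\eps$.
\end{theorem}

For bounded $L$, \eqref{eq:cum} is the implication (3.2)$\implies$(3.3) of \cite{Sn}. For growing lengths it leads to the following theorem, which needs no assumption on the variance.

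\begin{theorem}\label{thm:clt}
Let $(\rho_q)$ have uniform factorization with a rate $\beta<\liminf\tau_{\rho_q}$, for instance with a rate $\beta<1$. If $l\to\infty$ and $l\le q^{1/6-\eps}$, then
\[
\frac{\chi^\lambda(\sigma_l)-\E\chi^\lambda(\sigma_l)}{\sqrt{\Var\chi^\lambda(\sigma_l)}}
\]
converges to $N(0,1)$, in distribution and with all moments. For finitely many such sequences of lengths, every subsequential joint limit is Gaussian.
\end{theorem}

Both proofs are in Section \ref{sec:genus}. The exponent $1/6$ cannot be increased in either theorem.

\begin{proposition}\label{prop:sharp}
For the Plancherel measure and $q^{1/6+\eps}\le l\le\sqrt q$, the moment $\E W_{q,l}^4$ grows faster than every power of $q$.
\end{proposition}

\begin{proof}
Let $S$ be the set of diagrams whose first row is at least $2\sqrt q+l/2$. With overwhelming probability neither $\lambda_q$ nor $\lambda_{q-l}$ lies in $S$. We have $W_{q,l}=l^{-1/2}\sum_a\pm w_a$. By \eqref{eq:tilt}, the hooks which avoid the first row make a superpolynomially small contribution to $W_{q,l}\one_S$ in $L^2$.

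At most one hook meets the first row. Adding $l$ boxes to the first row of $\lambda_{q-l}$ gives an element of $S$ with probability $1-o(1)$. So \eqref{eq:tilt} gives $\E[W_{q,l}^2\one_S]\ge(1-o(1))/l$. It remains to use $\E W_{q,l}^4\ge\E[W_{q,l}^2\one_S]^2/\PP(S)$.
\end{proof}

\subsection{All cycle lengths}

\begin{theorem}\label{thm:all}
For the Plancherel measure, the L\'evy distance between the law of $W_{q,l}$ and $N(0,v_{q,l})$ tends to zero as $q\to\infty$, uniformly in $2\le l\le q$. In particular, $W_{q,l}$ converges to $N(0,1)$ if and only if $\log(q/l^3)/\sqrt{\log q}\to+\infty$.

Provided $l\to\infty$, the same holds for every sequence of representations with $|\chi_{\rho_q}(\pi)|\le(C/q)^{|\pi|}$ for all $\pi\in S_q$. Here $|\pi|$ is the least number of transpositions with product $\pi$.
\end{theorem}

The second part covers, for example, $(\mathbb C^{d})^{\otimes q}$ with $d\ge q/C$. The proof is in Section \ref{sec:all}.

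\subsection{Examples}
Uniform factorization can be checked on permutations.

\begin{lemma}\label{lem:perm}
Suppose that $|k(\sigma_1,\dots,\sigma_m)|\le A^m(m!)^2\beta^Jq^{-(J+m-2)/2}$ for all disjoint cycles $\sigma_1,\dots,\sigma_m$ of total length $J\le N$. Then for every $\beta'>\beta$ the representation has $(A',\beta')$-factorization up to length $N$, where $A'=A'(A,\beta,\beta')$.
\end{lemma}

\begin{proof}
The ratio $q\ff J/\prod q\ff{j_i}$ is the probability that independent uniform subsets of $\{1,\dots,q\}$ of sizes $j_i$ are disjoint. By the tree--graph inequality \cite{Pen}, the cumulant associated with these probabilities is bounded by the expected number of spanning trees of the intersection graph. Hence the cumulant associated with the moments $q\ff J$ is at most
\[
q^{J-m+1}J^{m-2}j_1\cdots j_m\le C^mm!\,(\beta'/\beta)^Jq^{J-m+1}
\]
in modulus. By \cite[Corollary 4.5]{Sn}, $k^\bullet$ is a sum over pairs of partitions $\pi_1,\pi_2$ whose join has one block. The blocks of $\pi_1$ carry cumulants of cycles, and those of $\pi_2$ carry the cumulants just estimated. The claim follows from $(m-|\pi_1|)+(m-|\pi_2|)\ge m-1$ and $\sum_\pi\prod_{B\in\pi}|B|!\le2^mm!$.
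\end{proof}

\begin{example}[Left-regular and tensor representations]
Let $\rho_q$ act on $(\mathbb C^{d_q})^{\otimes q}$, where $\sqrt q/d_q\to p<\infty$. Its character $d_q^{-|\pi|}$ factorizes exactly, so Lemma \ref{lem:perm} gives every rate $\beta>p$. The function defining $\tau_{\rho_q}$ tends to $1/w+w/(1-pw)$, which has a critical point at $1/(1+p)$. Thus $\liminf\tau_{\rho_q}\ge1+p$, and Theorem \ref{thm:clt} applies for every $p$. The left-regular representation is treated in the same way, with $p=0$.
\end{example}

\begin{example}[Irreducible representations]\label{ex:irr}
Let $\lambda$ have $O(\sqrt q)$ rows and columns, and let $J\le q^{1/5}$. The generalized Frobenius formula \cite{RS} expresses $(-1)^mj_1\cdots j_m\Sigma_{j_1,\dots,j_m}$ as the integral of
\[
\prod_i\frac{H(z_i)\cdots H(z_i-j_i+1)}{2\pi\sqrt{-1}}\prod_{s<t}\Big(1+\frac{j_sj_t}{(z_s-z_t-j_s)(z_s-z_t+j_t)}\Big)
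\]
over large nested circles. To obtain $k^\bullet$ one keeps the connected graphs in the expansion of the last product. Take radii $C\sqrt q(1+i/m)$. An edge then has weight $O(j_sj_tm^2/q)$, and these weights have a bounded sum. So the sum over connected graphs is at most a constant times the sum of moduli over trees, which is at most $j_1\cdots j_mJ^{m-2}(Cm^2/q)^{m-1}$. This proves \eqref{eq:hyp} with some constants $A$ and $\beta$. As the variance is zero here, Theorem \ref{thm:clt} does need a restriction on the rate.
\end{example}

\begin{example}[Outer products and induction]
Disjoint cumulants add under outer products \cite[proof of Theorem 3.8]{Sn}. A factor as in Example \ref{ex:irr}, of rate $\beta$ and of size asymptotic to $pq$ with $p>0$, therefore contributes a rate arbitrarily close to $\beta\sqrt p$. So Theorem \ref{thm:clt} applies to outer products of a fixed number of such factors if all the proportions $p$ are small enough. One may add a left-regular factor of any size, which amounts to induction.
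\end{example}

\section{Proof of Theorems \ref{thm:cum} and \ref{thm:clt}}\label{sec:genus}

\subsection{Toy example}
For the left-regular representation, $\E\Sigma_l^2$ counts pairs of mutually inverse cycles. More generally, a gluing of $n$ long cycles consists of stretches along which two of the cycles run in opposite directions. In genus $g$ there are at most $3(n-2+2g)$ stretches, and each has at most $L$ possible lengths. A unit of genus costs $1/q$, so we expect an expansion in $L^6/q$. For a general representation the generating function of a stretch is $1/D$, and we begin by estimating it.

\subsection{Univalent functions}
Let $\mathcal U$ be the set of functions $D=1-\sum_{i,j\ge1}d_{i+j}x^iy^j$ with real coefficients $|d_{j+1}|\le A(1+\eps)^{-j}$ and with no zero in the open unit bidisc. By Hurwitz's theorem $\mathcal U$ is compact for uniform convergence on the bidisc of radius $1+\eps/2$. With $K(w)=1/w+\sum d_{j+1}w^j$ we have
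\[
D(x,y)=\frac{K(x)-K(y)}{1/x-1/y}.
\]
So the absence of zeros means that $K$ is injective on the unit disc, and the function \eqref{eq:D} belongs to $\mathcal U$.

\begin{lemma}\label{lem:univ}
Let $D\in\mathcal U$. For $|x|\le1$, the function $D(x,\cdot)$ has at most one zero in the closed unit disc, counted with multiplicity. For $e^{-1}\le r<1$ and $|y|=r$,
\[
\max_{|x|=r}\frac1{|D(x,y)|}\le\frac1{1-r^2},\qquad\int_0^{2\pi}\frac{d\theta}{|D(re^{i\theta},y)|}\le C\log\frac2{1-r}.
\]
\end{lemma}

\begin{proof}
Suppose $K$ takes a value with multiplicity $m$ at a point of the closed disc. Then the nearby part of the open disc covers, with multiplicity, a small sector at this value whose angle is arbitrarily close to $m\pi$. By injectivity the multiplicities of a value add up to at most $2$. This is the first claim.

The Grunsky inequalities \cite[Chapter 4]{Dur} give $|\log D|\le-\log(1-r^2)$ for $|x|=|y|=r$, which is the second. By the first claim, symmetry and compactness, $|D|+|\partial_xD|\ge c$ on the closed bidisc. As the second derivatives are bounded, $\{\theta:|D(re^{i\theta},y)|\le t\}$ has measure $O(t)$. This and the second claim give the third.
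\end{proof}

\subsection{Genus expansion}
Call $(i,s)$, with $1\le i\le n$ and $s\in\mathbb Z/l_i$, a \emph{dart} of colour $i$. A term of $\Sigma_{l_1}\cdots\Sigma_{l_n}$ labels the darts by elements of $\{1,\dots,q\}$. Equality of labels defines a partition $\Pi$ of the darts in which no block repeats a colour.

Form a ribbon graph with black vertices $1,\dots,n$, with the blocks of $\Pi$ as white vertices, and with the darts as edges. Darts are ordered cyclically by $s$ around a black vertex, and by colour around a white one. Following a point through the $n$ cycles, one sees that the faces correspond to the cycles of the product. The cycle of a face $f$ has length $j(f)$, the number of darts of $f$ which have the least colour in their block. Colours increase between two such darts. So the number $e(f)$ of darts of $f$ satisfies $e(f)\le nj(f)$. Also $\sum_fe(f)=L$.

The terms with a given $\Pi$ add up to $\Sigma_{(j(f))_f}$. Expand its mean in disjoint cumulants, indexed by partitions $\pi$ of the set of faces. The weights are multiplicative over connected components, and hence
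\begin{equation}\label{eq:exp}
k(\Sigma_{l_1},\dots,\Sigma_{l_n})=\sum_{(\Pi,\pi)}\prod_{B\in\pi}k^\bullet(\Sigma_{j(f)}:f\in B).
\end{equation}
The sum is over the pairs for which the blocks of $\pi$ connect the components of the ribbon graph.

Let the graph have $c$ components and total genus $g$. Put $s=\sum_{B}(|B|-1)$ and $t=s-c+1\ge0$. Call a face \emph{marked} if its block is not a singleton; there are $M\le2s$ marked faces. Euler's formula reads $\sum_f(j(f)+1)=L-n+2c-2g$.

Divide \eqref{eq:exp} by $\tau^Lq^{(L-n+2)/2}$. Each term becomes $q^{-g-t}$ times a product of weights of blocks. An unmarked face has weight exactly $c_{j(f)+1}\tau^{-e(f)}$. Since $\tau\ge1$, the weight of any block $B$ is at most
\begin{equation}\label{eq:weight}
(|B|!)^3\prod_{f\in B}A(1+\eps)^{-e(f)/n}
\end{equation}
in modulus.

\subsection{Schemes}
Redraw the graph as a loopless map on the black vertices. A white vertex of degree $1$ becomes a \emph{leaf} placed in a corner. One of degree $2$ becomes a \emph{real edge}. One of degree $d\ge3$ becomes a shaded $d$-gon.

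Call an unmarked digon \emph{plain} if both its sides are real. A plain digon with $i$ darts of one colour and $j$ of the other has $j(f)=i+j-1$. Thus the generating function of plain digons is $1-D$. By connectedness, a closed necklace of plain digons occurs only when $n=2$ and it is the whole map. These necklaces contribute
\begin{equation}\label{eq:neck}
l_1l_2[x^{l_1}y^{l_2}]\sum_{r\ge1}(1-D)^r/r=l_1l_2\gamma_{l_1l_2}.
\end{equation}

In every other case we erase the leaves, collapse the plain digons and forget the starting darts. The resulting map, with its vertex labels, shading and partition $\pi$, is the \emph{scheme}. To recover $(\Pi,\pi)$ we replace real edges by chains of plain digons, insert leaves, and choose a starting dart at each non-isolated vertex. The automorphisms of the scheme act freely on these choices. So the contribution of a scheme with $c_0$ isolated vertices is at most
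\begin{equation}\label{eq:scheme}
q^{-g-t}L^{n-c_0}\Big|[x_1^{l_1}\cdots x_n^{l_n}]\,Q(x)\prod_{\text{real edges }ii'}\frac1{D(x_i,x_{i'})}\Big|
\end{equation}
in modulus. Here the polynomial $Q$ sums the weights of the remaining faces over the insertions of leaves with at most $L$ darts in all. If the scheme has $E$ edges, \eqref{eq:weight} gives $|Q|\le C^{E+1}((s+1)!)^3$ on the unit polydisc.

Group the edges of the scheme into \emph{bundles} by collapsing also the remaining unmarked digons. An edge which is not real borders a shaded face. Hence a bundle has at most three edges, and at most one of them is real. After this collapse all faces which are not marked have degree at least $3$.

By Euler's formula, a component with $n'\ge2$ vertices, genus $g'$ and $M'$ marked faces has at most $3(n'-2+2g')+M'$ bundles. The face of an isolated vertex is marked. So the total number $E'$ of bundles is at most $3(n-2c+2g)+M+2c_0$, and
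\begin{equation}\label{eq:bundles}
E'+c-c_0\le 3n-3c+c_0-2+6g+2t\le3n-5+6g+2t.
\end{equation}
In the last step we used $c_0\le c$, and $c_0=0$ if $c=1$. In particular $E\le C(g+t+1)$.

Estimate the coefficient in \eqref{eq:scheme} by Cauchy's formula on the torus of radius $r=e^{-(g+1)/L}$; note that $g+1\le L$. Choose a spanning forest of $n-c$ bundles. Use the maximum bound of Lemma \ref{lem:univ} on the bundles outside the forest. Then integrate out the vertices of the forest, starting from its ends, with the integral bound. This shows that \eqref{eq:scheme} is at most
\begin{equation}\label{eq:one}
C^{g+t+1}(t+1)^{3t}q^{-g-t}\Big(\frac L{g+1}\Big)^{E'+c-c_0}(\log L)^n.
\end{equation}

\subsection{Summation over schemes}
\begin{proof}[Proof of Theorem \ref{thm:cum}]
A connected map of genus $g$ is obtained from a plane tree by adding $2g$ edges to get a map with one face, and then drawing non-crossing chords in that face. So there are at most $C^E(2E)^{4g}$ such maps with $E\geq 1$ edges. There are at most $C^{E+1}(2s)^s$ choices of shading and of $\pi$. Therefore the number of schemes with given $g$ and $t$ is at most $C^{g+t+1}(g+1)^{4g}(t+1)^t$. By \eqref{eq:bundles} and \eqref{eq:one}, together they contribute at most
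\[
C\,L^{3n-5}(\log L)^n\Big(\frac{CL^6}q\Big)^g\Big(\frac{C(t+1)^4L^2}q\Big)^t.
\]
Since $t+1\le L$ and $L^6/q\le q^{-6\eps}$, the sum over $g,t$ is dominated by a geometric series for large $q$. For bounded $q$ there are boundedly many terms. The term \eqref{eq:neck} is at most $L$ in modulus by the Grunsky inequalities. This proves \eqref{eq:cum}.

Let $n=2$. If $c=2$, the only term is $k^\bullet(\Sigma_{l_1},\Sigma_{l_2})$, which gives the first error in \eqref{eq:cov}. If $c=1$, the scheme is bipartite and has no shaded face. Its unmarked faces thus have degree at least $4$, and Euler's formula gives $1\le E'\le4g+2t$. The schemes with given $g,t$ then contribute at most
\[
CL(\log L)^2(CL^4/q)^g\big(C(t+1)^4L^2/q\big)^t.
\]
The sum over $g+t\ge1$ is $O(L^5\log^2L/q)$.
\end{proof}

\subsection{A lower bound for the variance}
\begin{proof}[Proof of Theorem \ref{thm:clt}]
Take $\tau=\tau_{\rho_q}$, and decrease $\eps$ so that $\tau\ge(1+\eps)\beta$ for large $q$. We shall show that
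\begin{equation}\label{eq:lower}
l^2\gamma_{ll}\ge c\sqrt l.
\end{equation}
Then $\Var\Sigma_l\ge\tau^{2l}q^l$ by \eqref{eq:cov}. By \eqref{eq:cum}, the joint cumulants of order $n$ of the standardized characters are $O(L(\log L)^n(L^3/\sqrt q)^{n-2})$. They tend to zero for all large $n$. Janson's theorem, applied to linear combinations, gives both assertions.

To prove \eqref{eq:lower} we may pass to a subsequence along which $D\to D_\infty\in\mathcal U$ and the left side of \eqref{eq:cov} converges for all fixed $l_1,l_2$. The limits form a positive semidefinite matrix. Its generating function $P$ thus satisfies $|P(x,y)|^2\le P(x,\bar x)P(y,\bar y)$. By \eqref{eq:cov}, $P=-xy\,\partial_x\partial_y\log D_\infty+O(1)$ on the open bidisc.

Let $(x,y)$ be a zero of $D_\infty$ in the closed bidisc. Both partial derivatives are nonzero there by Lemma \ref{lem:univ}, so $P(rx,ry)\to\infty$ as $r\uparrow1$. Hence $D_\infty(x,\bar x)=0$ or $D_\infty(y,\bar y)=0$. By Lemma \ref{lem:univ} again, $y=\bar x$, and necessarily $|x|=1$.

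Fix a small $\delta>0$ and let $q$ be large. By compactness, all zeros of $D$ in the bidisc of radius $1+\delta$ are close to these points $(x,\bar x)$. Moreover $D(x,\cdot)$ has at most one zero $y_0(x)$ there. Consider the real function $d(x)=D(x,\bar x)$, which is positive on the open unit disc. In the bidisc of radius $1+\delta$,
\begin{equation}\label{eq:refl}
D(x,y)=0,\quad d(x)\ge0,\quad d(y)\ge0\quad\implies\quad y=\bar x.
\end{equation}
Indeed, put $u=\bar y$, which is close to $x$. From $D(x,\bar u)=D(u,\bar x)=0$ we get $d(x)+d(u)=O(|x-u|^2)$. On the other hand $d(u)=|D(u,\bar u)-D(x,\bar u)|\ge c|x-u|$. So $u=x$.

Let $r(\theta)$ be the first zero of $r\mapsto d(re^{i\theta})$, or $1+\delta$ if that is smaller. The function $D_\infty(x,\bar x)$ is nonnegative on the unit circle and has nonzero gradient at its zeros, so that gradient is radial. By the implicit function theorem $r$ is Lipschitz, and $r''$ is bounded where $r<1+\delta$, uniformly in $q$. By the definition of $\tau_{\rho_q}$, the function $D$ has a zero in the closed unit bidisc. So \eqref{eq:refl} gives $\min r=1$.

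Factoring out the possible zero of $D(x,\cdot)$, we find
\[
l\,[y^l]\big(-\log D(x,y)\big)=y_0(x)^{-l}+O\big((1+\delta/2)^{-l}\big),
\]
where the first term is omitted if there is no zero. The left side is a polynomial in $x$. Extract its coefficient of $x^l$ by integrating over $x=r(\theta)e^{i\theta}$. Where $r<1+\delta$ we have $y_0=\bar x$. Elsewhere $|y_0|\ge1$, by \eqref{eq:refl}. Taking real parts,
\[
l\gamma_{ll}=\frac1{2\pi}\int_0^{2\pi}r(\theta)^{-2l}\,d\theta+O\big((1+\delta/2)^{-l}\big).
\]
An interval of length $l^{-1/2}$ around a minimum of $r$ gives \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

It suffices to consider a sequence $l=l_q$ along which $v_{q,l}$ tends to some $v$, and we may pass to subsequences. For $l\le q^{1/7}$ we have $v=1$, and Kerov's theorem or Theorem \ref{thm:clt} applies. So let $l\ge q^{1/7}$. Put
\[
\Delta_n=\Sigma_l(\lambda_{n+1})-\Sigma_l(\lambda_n),\qquad n_0=q-\lceil (q/l)\log q\rceil .
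\]
Since $n_0\ff l/q\ff l\le1/q$, up to an error which tends to zero in $L^2$ we have
\begin{equation}\label{eq:mart}
W_{q,l}=(l\,q\ff l)^{-1/2}\sum_{n_0\le n<q}\Delta_n .
\end{equation}

\subsection{A Gaussian field}
Let $h_t(z)$ be the root of $h+t/h=z$ in the same half-plane as $z$. Thus $1/h_t$ is the Cauchy transform of the semicircle law of variance $t$. Define
\[
\varphi_n(z)=\sum_{m=1}^n\log\frac{z-x_m+\frac12}{z-x_m-\frac12},\qquad s_n(z)=\int_0^n\frac{dt}{h_t(z)},\qquad X_n=\varphi_n-s_n .
\]
Then
\begin{equation}\label{eq:phi}
\varphi_n(z+\tfrac12)-\varphi_n(z-\tfrac12)=\log\frac{H_n(z)}z,\qquad s_n'(z)=\log\frac{h_n(z)}z.
\end{equation}
We compare $X_n$ with $\mathcal X(z)=\sum_{j\ge2}j^{-1/2}g_j(\sqrt n/h_n(z))^j$, where the $g_j$ are independent real standard Gaussian variables. Its covariance is
\begin{equation}\label{eq:C}
\E\mathcal X(z)\mathcal X(w)=-\log(1-u)-u,\qquad u=\frac n{h_n(z)h_n(w)}.
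\end{equation}

Let $q^{-1/20}\le\vt\le1/\log q$ be a parameter. We write $f\lesssim g$ or $f=\tilde O(g)$ if $|f|\le\vt^{-C}g$ for large $q$, with an absolute constant $C$. For a large absolute constant $C_0$ put
\[
\mathcal D=\{z:|\Re z|\le(2-\vt)\sqrt q,\ \vt^{-C_0}\le|\Im z|\le\sqrt q\}.
\]

\begin{proposition}\label{prop:field}
For $q-q^{9/10}\le n\le q$ there are decreasing events $\Omega_n\in\F_n$ of overwhelming probability with the following properties. We write $\E_*f=\E[\one_{\Omega_n}f]$.
\begin{enumerate}
\item[(a)] On $\Omega_n$ the diagram $\lambda_n$ has at most $(2+\vt)\sqrt q$ rows and columns. Its transition and cotransition measures give mass $O(|I|/\sqrt q)$ to each interval $I$ of length at least $\log^2q$.
\item[(b)] On $\Omega_n$, for $z\in\mathcal D$, $y=|\Im z|$ and $q-q^{9/10}\le n'\le n$,
\begin{gather*}
G_n(z)h_n(z)-1\lesssim1/y,\qquad X_n'(z)\lesssim1/y,\\
X_n(z)-X_{n'}(z)\lesssim u+\sqrt u+1/y,\qquad\text{where }u=(n-n')/(y\sqrt q).
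\end{gather*}
\item[(c)] Let $Z=\sum a_iX_n(z_i)$ and $\mathcal Z=\sum a_i\mathcal X(z_i)$ have boundedly many terms, with bounded $a_i\in\mathbb C$, $z_i\in\mathcal D$ and $|\Im z_i|\ge y$. Then
\[
\E_*e^Z=\E e^{\mathcal Z}+\tilde O(1/y)\,\E|e^{\mathcal Z}|.
\]
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sec:field}. Since $\overline{X_n(z)}=X_n(\bar z)$, part (c) also covers conjugates and real parts.

Let $z,w$ lie in the upper half of $\mathcal D$. There $|h_n|\asymp\sqrt q$ and $\Im h_n\ge c\sqrt{\vt q}$. We also have the identity $z-w=(h_n(z)-h_n(w))(1-u)$, valid for all nonreal $z,w$. It follows that the functions
\begin{equation}\label{eq:smooth}
\E\mathcal X(z)\mathcal X(w)\qquad\text{and}\qquad\E\mathcal X(z)\mathcal X(\bar w)+\log\frac{z-\bar w}{i\sqrt q}
\end{equation}
are $O(\log(1/\vt))$, and that their mixed second derivatives are $\tilde O(1/q)$. Finally, put
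\[
Y(z)=X_n(z+l/2)-X_n(z-l/2),
\]
and define $\mathcal Y$ from $\mathcal X$ in the same way.

\subsection{Very long cycles}\label{sec:long}
We first show that $W_{q,l}\to0$ in probability for $l\ge q^{1/2-\eta}$, where $\eta\in(0,1/60]$ is a small absolute constant. We may assume $l\le5\sqrt q$, because longer hooks are absent with overwhelming probability. Take $\vt=q^{-3\eta}$ and $y=\vt^{-C_0}$. Call $a$ \emph{inner} if $|a|+l/2\le(2-\vt)\sqrt q$. We claim that for inner $a$
\begin{equation}\label{eq:frac}
\E w_a^{3/2}\lesssim q^{-3/16}.
\end{equation}

Let $U=\Re Y(a+iy)$ and $U_+=\max(U,0)$. By \eqref{eq:smooth} the Gaussian counterpart of $U$ has variance $\frac12\log q+O(\log(1/\vt))$. So $\E_*e^{sU}\lesssim q^{s^2/4}$ for $|s|\le2$, and the same holds at time $n-l$.

Adding the hook at $a$ adds $\log\frac{z-a+l/2}{z-a-l/2}$ to $\varphi(z)$, while $s_n-s_{n-l}=O(1)$. It therefore raises $U$ by $\log q+O(\log(1/\vt))$. By \eqref{eq:tilt},
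\[
\E[w_a^2e^{-U_+/2}]\lesssim q^{-1/2+1/16}.
\]
H\"older's inequality now gives
\[
\E_*w_a^{3/2}\le\big(\E[w_a^2e^{-U_+/2}]\big)^{3/4}\big(\E_*e^{3U_+/2}\big)^{1/4}\lesssim q^{-21/64+9/64}.
\]
The complement of $\Omega_n$ is negligible since $\E w_a^2\le1$. This proves \eqref{eq:frac}.

Let primes refer to $\lambda_{n+1}$. For a set $S\subset\mathbb Z+b$ put $\Delta_n^S=-l^{-1}\sum_{a\in S}(r_a'-r_a)$. By \eqref{eq:factor},
\[
|\Delta^S_n|\le\sqrt{(n+1)\ff l}\,\sum_{a\in S}\alpha(a-x_{n+1})(w_a+w_a'),
\]
where $\alpha(\pm b)=1$ and $\alpha(u)=l/|u^2-b^2|$ otherwise. Note that $\sum_{u\in\mathbb Z+b}\alpha(u)=O(\log q)$. Apply Jensen's inequality. Then average over $x_{n+1}$, given $\lambda_n$ in the terms with $w_a$ and given $\lambda_{n+1}$ in those with $w'_a$. By Proposition \ref{prop:field}(a), for $1\le p\le2$,
\[
\E\big[\one_{\Omega_{n+1}}|\Delta_n^S|^p\big]\le\big((n+1)\ff l\big)^{p/2}\,\frac{\log^Cq}{\sqrt q}\sum_{a\in S}\E\big[w_a^p+(w_a')^p\big].
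\]

On $\Omega_{n+1}$ we split $\Delta_n$ into the part coming from inner $a$ and the rest, which involves a fixed set of $O(\vt\sqrt q)$ values of $a$. The part of $\Delta_n$ outside $\Omega_{n+1}$ is negligible in $L^1$. Subtract from each part its conditional mean and use Burkholder's inequality, together with $\sum_{n<q}((n+1)\ff l/q\ff l)^{p/2}=O(q/l)$.

The inner part of \eqref{eq:mart} has moment of order $3/2$ at most $\tilde O(q\,l^{-7/4}q^{-3/16})=\tilde O(q^{-1/16})$. This tends to zero if $\eta$ is small enough. The other part has second moment at most $q\,l^{-2}\vt\log^Cq\le q^{-\eta}\log^Cq$. This proves the assertion.

\subsection{The martingale increments}
From now on $q^{1/7}\le l\le q^{1/2-\eta}$, and all estimates are uniform in $n_0\le n<q$. Put
\[
\vt=\frac1{\log q},\quad y=\frac{\vt\sqrt q}l,\quad R=1+\frac ly,\quad\eps=\frac\eta{20},\quad\Lambda=yRq^\eps .
\]
So $\lesssim$ now hides only powers of $\log q$, and $\Lambda\le2q^{1/2-\eta+\eps}$. By \eqref{eq:smooth}, for points in the upper half-plane and $d=z-\bar w$,
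\begin{equation}\label{eq:Y}
\E\mathcal Y(z)\mathcal Y(w)\lesssim \frac{l^2}q,\qquad\E\mathcal Y(z)\overline{\mathcal Y(w)}=\log\Big(1-\frac{l^2}{d^2}\Big)+\tilde O\Big(\frac{l^2}q\Big).
\end{equation}
For $\Im z=\Im w=y$, Proposition \ref{prop:field}(c) therefore gives
\begin{equation}\label{eq:two}
\begin{split}
\E_*e^{Y(z)+Y(w)}&=1+\tilde O(q^{-\eta}R^2),\\
\E_*e^{Y(z)+\overline{Y(w)}}&=1-l^2/d^2+\tilde O(q^{-\eta}R^2).
\end{split}
\end{equation}
For $\Im z=y$ and $|\Re z|\le(2-2\vt)\sqrt q$, \eqref{eq:phi} and the midpoint rule give
\[
n^{-l/2}V(z)=F(z)e^{Y(z)+O(1/y)},\qquad F(z)=\exp\int_{-l/2}^{l/2}\log\frac{h_n(z+u)}{\sqrt n}\,du.
\]
Our choice of $y$ ensures that $|F|\le2$ there.

Cut the segment $|x|\le(2-\vt^{1/3})\sqrt q$ into equal intervals $I$ of length about $\sqrt y$. Let $x_I$ be their midpoints and $m_I$ their masses for the semicircle law of variance $n$. On $\Omega_n$ we have $\mu_n(I)=(1+o(1))m_I$. Indeed, Proposition \ref{prop:field}(b) gives this for the Poisson smoothing of $\mu_n$ at height $y^{1/4}$, and by (a) the smoothing changes the mass by $\tilde O(y^{1/4}/\sqrt q)$. Define
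\begin{equation}\label{eq:p}
p_I=2\Re\int_{-\Lambda+iy}^{\Lambda+iy}\kappa(\xi)\,(Fe^Y)(x_I+\xi)\,d\xi,\qquad\kappa(\xi)=\frac{-\sqrt n}{2\pi i\,l\,(\xi^2-b^2)}.
\end{equation}
On the line $\Im\xi=y$ we have $\int|\kappa|\lesssim1/R$, and the part with $|\Re\xi|>\Lambda$ is $\tilde O(q^{-\eps}/R)$.

\begin{lemma}\label{lem:second}
$\sum_Im_I\E_*p_I^2\to1$.
\end{lemma}

\begin{proof}
Let $P_I$ be the integral in \eqref{eq:p}, so that $p_I^2=2|P_I|^2+2\Re P_I^2$. Put $\omega=l/\sqrt{4n-x^2}$. The function $F$ continues across the real axis and has modulus $1$ on it. In the relevant range $(\log F)'(x+\xi)=-i\omega+\tilde O(l\Lambda/q)$ and $(\log F)''\lesssim l/q$. Comparing with an integral and integrating by parts, we get
\[
\sum_Im_IF(x_I+\xi)F(x_I+\xi')\lesssim y^{-1/2}+l^{-1}.
\]
So $\sum_Im_I\E_*P_I^2\to0$ by \eqref{eq:two}.

Next let $x=x_I$ and $d=\xi-\bar\xi'$. If $|d|\le3yq^{2\eps}$, then $F(x+\xi)\overline{F(x+\xi')}=e^{-i\omega d}+\tilde O(q^{3\eps-\eta})$. Otherwise $R\ge q^\eps$, because $|d|\le3\Lambda$, and so $1-l^2/d^2=O(R^2q^{-2\eps})$. Hence
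\[
\E_*|P_I|^2=\iint\kappa(\xi)\overline{\kappa(\xi')}\,e^{-i\omega d}\Big(1-\frac{l^2}{d^2}\Big)+\tilde O(q^{-\eps}),
\]
and the integrals may be extended to the whole line $\Im\xi=y$.

We have $-d^{-2}=\int_0^\infty te^{itd}dt$. By residues, $\int\kappa(\xi)e^{-is\xi}d\xi$ equals $-i\sqrt n\sin(sb)/(lb)$ for $s>0$ and vanishes for $s\le0$. The double integral therefore equals
\begin{multline*}
\frac n{l^2b^2}\Big(\sin^2\omega b+l^2\int_0^\omega t\sin^2\big((\omega-t)b\big)\,dt\Big)\\
=\frac n{l^2b^2}\Big(\frac{l^2\omega^2}4+\Big(1-\frac{l^2}{4b^2}\Big)\sin^2\omega b\Big)=\frac{n(1+O(1/l))}{4n-x^2}.
\end{multline*}
The product of $2n/(4n-x^2)$ and the semicircle density is the arcsine density, which has total mass $1$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $\delta_n=\Delta_n/(l\,n^{(l-1)/2})$ and $\tilde\delta_n=\one_{\Omega_n}\sum_I\one_{x_{n+1}\in I}\,p_I$. Then $\delta_n-\tilde\delta_n\to0$ in $L^2$.
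\end{lemma}

\begin{proof}
We have $\E\delta_n^2=n\ff{l-1}/n^{l-1}\to1$, and $\E\tilde\delta_n^2\to1$ by Lemma \ref{lem:second}. So it suffices to prove the claim on the event that $\Omega_n$ holds and $x=x_{n+1}$ lies in some $I$.

In the formula $\Delta_n=-l^{-1}\sum_a(r'_a-r_a)$ insert the factor $\psi(a)$, where
\[
\psi(z)=\exp\big(-(z/x_*)^{2l}\big),\qquad x_*=(2-3\vt)\sqrt q.
\]
For $|a|\le(2-4\vt)\sqrt q$ we have $1-\psi(a)\le e^{-cl\vt}$, and the change is negligible because $\E w_a^2\le1$. Only $O(\vt\sqrt q)$ other values of $a$ occur. For them \eqref{eq:factor} gives $|r'_a-r_a|\le Cl|r_a|/(\vt^{2/3}q)$. So the insertion changes $\delta_n$ by $O(\vt^{1/3})$ in $L^2$.

The modified sum equals
\[
\frac1{2\pi i}\oint\frac{\psi(z)V(z)}{(z-x)^2-b^2}\,dz,
\]
taken over the boundary of the rectangle $|\Re z|\le3\sqrt q$, $|\Im z|\le y$. On this contour $|\psi|\le2$, as $ly/\sqrt q=\vt$. Where $|\Re z|\ge(2-2\vt)\sqrt q$ we have $|\psi|\le\exp(-e^{cl\vt})$ and $|V|\le q^{Cl}$, so this part is negligible.

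On the rest of the upper side $\E_*|e^Y|^2\le CR^2$, and the lower side gives the complex conjugate. Replace $x$ by $x_I$, which changes the kernel by a factor $1+O(y^{-1/2})$. Restrict to $|\Re z-x_I|\le\Lambda$, and replace $n^{-l/2}\psi V$ by $Fe^Y$. We arrive at $p_I$. By Minkowski's inequality, the bounds on $\kappa$ and $\mu_n(I)\le2m_I$, these steps cost $\tilde O(q^{-\eps})$ in $L^2$.
\end{proof}

\subsection{The bracket}
The transition at $q^{1/3}$ appears in the next lemma. The mean of $p_I^2$ is carried by values of $\Re Y$ near $2\log R$. Such values have probability about $R^{-2}$, and there are about $l$ places where they can occur. So they are typically present when $R^2\ll l$, that is, when $l^3\ll q$.

\begin{lemma}\label{lem:bracket}
There are $\F_n$-measurable variables $\hat p_I$ such that
\begin{enumerate}
\item with probability tending to $1$, $\hat p_I=p_I$ for all $I$ and all $n_0\le n<q$;
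\item $\E_*\big|\sum_Im_I\hat p_I^2-v\big|\to0$;
\item $\max_I\E_*\hat p_I^4=o(q/l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All moments below are computed by expanding the integrals \eqref{eq:p} and applying Proposition \ref{prop:field}(c) with the covariances \eqref{eq:Y}.

Suppose first that $R\le q^\eps$. Then $v=1$, and we take $\hat p_I=p_I$. We have $\E_*p_I^4\lesssim R^4$, which gives (3). If $|x_I-x_{I'}|\ge4\Lambda$, the covariances between the two windows of integration are $\tilde O(q^{-2\eps})$, so $\E_*p_I^2p_{I'}^2=\E_*p_I^2\,\E_*p_{I'}^2+o(1)$. The other pairs contribute $\tilde O(R^4\Lambda/\sqrt q)=o(1)$ to the second moment of $\sum m_Ip_I^2$. This and Lemma \ref{lem:second} give (2).

Now let $R>q^\eps$. Put $T=\exp((\log q)^{1/4})$ and $\Gamma=(\log q)^{1/3}$.

\emph{Step 1: localization.} For $\iota=(I,\pm)$ put $m_\iota=m_I$ and $t_\iota=x_I\pm b$. Let $p_\iota$ be the part of \eqref{eq:p} with $|\Re\xi\mp b|\le yT$. On the remaining part $\int|\kappa|^2\lesssim1/(R^2yT)$, while $\int l^2|d|^{-2}|d\xi|\le CR^2y$. By \eqref{eq:two} and Schur's test,
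\[
\E_*(p_I-p_{I,+}-p_{I,-})^2\lesssim1/T.
\]
The covariance of $\Re\mathcal Y$ between the two windows is bounded above, so $\E_*|p_{I,+}p_{I,-}|\lesssim1/R$. Hence $\sum_\iota m_\iota\E_*p_\iota^2\to1$. Also $\E_*p_\iota^2\lesssim1$. Define
\[
U_\iota=\Re Y(t_\iota+iyT^2),\qquad e^{2B_\pm}=lR^2e^{\pm\Gamma},\qquad\hat p_I=\sum_{\iota=(I,\pm)}p_\iota\one_{U_\iota\le B_+}.
\]

\emph{Step 2: the level $B_+$ is not reached.} At time $n_0$, Markov's inequality shows that $\Re Y(t+iyT^2)>B_+-1$ has probability $O(R^2e^{-2B_+})=O(e^{-\Gamma}/l)$. Take a union over a grid of $t$ with spacing $y$, which has $O(l\log q)$ points. By Proposition \ref{prop:field}(b), passing to other $t$ and to other $n\in[n_0,q]$ changes the field by $\tilde O(1/T)$. This proves (1).

\emph{Step 3: the law of $U_\iota$ under the weight $p_\iota^2$.} Let $z$ be in the window of $p_\iota$. The covariance of $\mathcal Y(z)$, or of its conjugate, with the Gaussian counterpart of $U_\iota$ is $\log(l/(yT^2))+O(1/T)$. Its main term does not depend on $z$. The variance of that counterpart is $\log R+O(\log T)$. Therefore, for $Z_\iota=(U_\iota-2\log R)/\sqrt{\log R}$ and fixed real $s$,
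\[
\E_*[p_\iota^2e^{sZ_\iota}]=e^{s^2/2+o(1)}\big(\E_*p_\iota^2+\tilde O(1/T)\big).
\]
Call $\iota,\iota'$ \emph{far} if $|t_\iota-t_{\iota'}|\ge lT$. All covariances between them are then $O(T^{-2})$, and in the same way
\[
\E_*[p_\iota^2p_{\iota'}^2e^{sZ_\iota+s'Z_{\iota'}}]=e^{(s^2+s'^2)/2+o(1)}\big(\E_*p_\iota^2\,\E_*p_{\iota'}^2+\tilde O(1/T)\big).
\]
Sum the first formula with weights $m_\iota$, and the second over far pairs with weights $m_\iota m_{\iota'}$. The pairs which are not far have total weight $O(lT/\sqrt q)$. We obtain Laplace transforms of positive measures. These measures therefore converge to the standard Gaussian laws on $\mathbb R$ and on $\mathbb R^2$.

The condition $U_\iota\le B_\pm$ means that
\[
Z_\iota\le\frac{\log(l/R^2)\pm\Gamma}{2\sqrt{\log R}}=\frac{\log(q/l^3)}{2\sqrt{\log R}}+o(1).
\]
Here $\log R\asymp\log q$, and $\log R\sim\frac16\log q$ whenever the right side stays bounded. So the value of $\Phi$ at this threshold tends to $v$. Put $Q_\pm=\sum m_\iota p_\iota^2\one_{U_\iota\le B_\pm}$. We have shown that $\E_*Q_\pm\to v$, and that far pairs contribute $v^2+o(1)$ to $\E_*Q_-^2$.

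\emph{Step 4: the other pairs.} We use $\one_{U_\iota\le B}\le e^{B-U_\iota}$. Let $z_1,z_2$ be in the window of $p_\iota$. The Gaussian counterpart of $\Re Y(z_1)+\Re Y(z_2)-U_\iota$ has variance $\log R+O(\log T)$.

Put $d=t_\iota-t_{\iota'}+iy$. The nine covariances between the terms of two such expressions, for $\iota$ and $\iota'$, all equal $\frac12\log|1-l^2/d^2|+O(\log T)$. Indeed, moving between these points changes $|d|$ and $|d\pm l|$ by factors $O(T^2)$. The coefficients of each expression add up to $1$, and so
\begin{align*}
\E_*\big[p_\iota^2p_{\iota'}^2\one_{U_\iota,U_{\iota'}\le B_\pm}\big]&\le T^Ce^{2B_\pm}R^{-4}\cdot R\Big(1+\frac l{|d|}\Big)\\
&=T^Ce^{\pm\Gamma}\frac lR\Big(1+\frac l{|d|}\Big).
\end{align*}
Thus the pairs which are not far contribute at most $T^Ce^{-\Gamma}l^2/(R\sqrt q)\le T^Ce^{-\Gamma}=o(1)$ to $\E_*Q_-^2$. It follows that $\E_*(Q_--v)^2\to0$. Since $Q_+\ge Q_-$ and their means have the same limit, $\E_*|Q_+-v|\to0$. With Step 1 this gives (2). Taking $\iota=\iota'$ above gives $\E_*\hat p_I^4\le T^Ce^\Gamma l=o(q/l)$, which is (3).
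\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:all}]
The sum \eqref{eq:mart} equals $\sum a_n\delta_n$, where $a_n^2=l\,n^{l-1}/q\ff l\le2l/q$ and $\sum a_n^2\to1$. As $\E_n\delta_n=0$, Lemma \ref{lem:loc} shows that $\E_n\tilde\delta_n\to0$ in $L^2$. It also allows us to replace $\delta_n$ by $\tilde\delta_n-\E_n\tilde\delta_n$.

Define $\hat\delta_n$ like $\tilde\delta_n$, with $\hat p_I$ in place of $p_I$. By Lemma \ref{lem:bracket}(1) we may further replace the sum by $\sum a_n(\hat\delta_n-\E_n\hat\delta_n)$, and $\sum a_n^2(\E_n\hat\delta_n)^2\to0$ in probability. By (2) the bracket of this martingale tends to $v$ in probability. By (3) the sum of the fourth moments of its increments tends to zero. So it converges to $N(0,v)$. With Section \ref{sec:long} this proves the theorem for the Plancherel measure.

Now let $|\chi_\rho(\pi)|\le(C/q)^{|\pi|}$. The law of $\lambda$ has density $f=\sum_\pi\chi_\rho(\pi)\chi^\lambda(\pi)$ with respect to the Plancherel measure. At most $q^{2j}/j!$ permutations have $|\pi|=j$. By orthogonality, the terms with $|\pi|>m$ have squared $L^2$ norm at most $\sum_{j>m}C^{2j}/j!$. The other terms form a combination, with bounded coefficients, of finitely many $q^{-J/2}\Sigma_{j_1,\dots,j_r}$ with all $j_i\ge2$. Up to $o(1)$ in $L^2$, each of these is a polynomial in variables $W_{q,j}$ with fixed $j$ \cite[Section 6]{IO}.

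It therefore suffices that, under the Plancherel measure, $W_{q,l}$ be asymptotically independent of the family of $W_{q,j}$ with fixed $j$. For $l\le q^{1/7}$ they are jointly Gaussian in the limit, by Theorem \ref{thm:cum} and Janson's theorem, and they are uncorrelated. For $l\ge q^{1/2-\eta}$ the limit is constant. In between, $W_{q,j}$ differs by $o(1)$ in $L^2$ from an $\F_{n_0}$-measurable variable. The martingale central limit theorem above remains valid after conditioning on any $\F_{n_0}$-events whose probabilities are bounded below, and this gives the independence.
\end{proof}

\section{Proof of Proposition \ref{prop:field}}\label{sec:field}

By symmetry we may work in the upper half-plane. The event $\Omega_n$ is the intersection of the events of overwhelming probability found below, restricted to times up to $n$, and of the bounds on rows and columns which follow from \cite{BDJ}.

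\subsection{A local semicircle law}
\begin{lemma}\label{lem:local}
With overwhelming probability, for all $m\le q$ and $|z|\le q$ with $\Im z\ge\log^2q$,
\begin{equation}\label{eq:local}
\Big|\frac{H_m(z)}{h_m(z)}-1\Big|\le C\,\frac{\log q}{\Im z}\cdot\frac{|h_m(z)|}{\Im h_m(z)}.
\end{equation}
If in addition $m\ge q/2$ and $|z|\le4\sqrt q$, then $|H_m(z)|\asymp\sqrt q$.
\end{lemma}

\begin{proof}
Put $\xi_0=\zeta$, $\xi_{m+1}=\xi_m+G_m(\xi_m)$ and $y_m=\Im\xi_m$. Then
\[
\max\big(|G_m(\xi_m)|^2,|G_m'(\xi_m)|\big)\le\int\frac{d\mu_m(x)}{|\xi_m-x|^2}=\frac{y_m-y_{m+1}}{y_m}\le\frac1{y_m^2}.
\]
Fix $y\ge\frac14\log^2q$ and stop before $y_m$ falls below $y$. The increment of $\log G_m(\xi_m)$ is
\[
\big[\log G_m(\xi_{m+1})-\log G_m(\xi_m)\big]-\log\big(1-(\xi_{m+1}-x_{m+1})^{-2}\big).
\]
Since $\Im\log G_m$ is bounded, $(\log G_m)''=O(y_m^{-2})$ near $\xi_m$. So the bracket is $G_m'(\xi_m)+O(|G_m(\xi_m)|^2y_m^{-2})$. The second term, with its sign, is $(\xi_m-x_{m+1})^{-2}(1+O(y_m^{-2}))$, and $\E_m(\xi_m-x_{m+1})^{-2}=-G'_m(\xi_m)$.

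Hence the increment is $O(y^{-2})$, and its conditional mean and variance are $O((y_m-y_{m+1})y_m^{-3})$. These add up to $O(y^{-2})$. Apply Freedman's inequality for dyadic $y$. With overwhelming probability,
\begin{equation}\label{eq:flow}
\zeta G_m(\xi_m)=1+O(\log q/y_m)\qquad\text{as long as }y_m\ge\tfrac12\log^2q.
\end{equation}
This holds simultaneously on a grid of $|\zeta|\le2q$ with mesh $q^{-10}$. Nearby trajectories separate by a factor at most $(y_m/y_{m+1})^2$ in one step, hence by $O(q^2)$ in all. So \eqref{eq:flow} extends to all $|\zeta|\le2q$, as long as $y_m\ge\log^2q$.

The map $\xi\mapsto z-G_m(\xi)$ preserves the half-disc $\{|\xi-z|\le1/\Im z,\ \Im\xi\ge\Im z\}$, so it has a fixed point there. Going backwards in time, we see that every $z$ in the statement equals $\xi_m$ for some $|\zeta|\le2q$. With $\epsilon=\log q/\Im z$, \eqref{eq:flow} gives
\[
H_m(z)=\zeta(1+O(\epsilon)),\qquad z=\zeta+\frac m\zeta(1+O(\epsilon)).
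\]
The last claim of the lemma follows. Moreover, with $h=h_m(z)$, we have $(\zeta-h)(\zeta-m/h)=O(\epsilon m)$. As $|\zeta-m/h|\ge m\Im h/|h|^2$, this proves \eqref{eq:local}.
\end{proof}

The estimate $|H_n|\asymp\sqrt q$ shows that the Cauchy transforms $G_n$ and $(z-H_n)/n$ are $O(q^{-1/2})$ at height $\log^2q$. This gives part (a). The first bound in (b) is \eqref{eq:local}.

\subsection{The field as a martingale}
The numbers of boxes on adjacent diagonals of a diagram differ by at most one. Hence $\varphi_m'(z)=\sum_{u\in\mathbb Z+1/2}e_u/(z-u)$ with $|e_u|\le1$. So $\varphi_m''=O(1/\Im z)$ and $\varphi_m'''=O((\Im z)^{-2})$. By \eqref{eq:phi},
\begin{equation}\label{eq:Xprime}
X_m'(z)=\log\frac{H_m(z)}{h_m(z)}+O\big((\Im z)^{-2}\big),\qquad X_m''(z)=O(1/\Im z).
\end{equation}
This gives the second bound in (b).

Let $z\in\mathcal D$ and $y=\Im z$. For $m\ge q-q^{9/10}$ the increment $X_{m+1}(z)-X_m(z)$ is $O(1/y)$. As long as \eqref{eq:local} holds, its conditional mean and variance are $\tilde O(1/(y\sqrt q))$. Freedman's inequality gives the third bound in (b). Here and below uniformity in $z$ follows from a grid of polynomial size, since all the functions involved have polynomially bounded derivatives.

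Now follow the deterministic characteristic $z_m=\zeta+m/\zeta$, where $\zeta=h_n(z)$. Thus $z_n=z$ and $h_m(z_m)=\zeta$. The heights $y_m=\Im z_m$ are $O(\sqrt q)$ and decrease by at least $c\sqrt{\vt/q}$ in each step. Therefore
\begin{equation}\label{eq:sum}
\sum_{m<n}q^{-1/2}y_m^{-2}\lesssim1/y.
\end{equation}
Write $G=G_m(z_m)$ and $x=x_{m+1}$. Taylor's formula and \eqref{eq:Xprime} give
\begin{multline*}
X_{m+1}(z_{m+1})-X_m(z_m)=\Big(\frac1{z_m-x}-G\Big)+\frac{\zeta G-1-\log(\zeta G)}\zeta\\
+O\big(q^{-1/2}y_m^{-2}\big)+O\big(y_m^{-1}|z_m-x|^{-2}\big).
\end{multline*}
By \eqref{eq:local} the second term is $\tilde O(q^{-1/2}y_m^{-2})$. So is the conditional mean of $y_m^{-1}|z_m-x|^{-2}$, a quantity bounded by $y^{-3}$. By \eqref{eq:sum} and Freedman's inequality, with overwhelming probability
\begin{equation}\label{eq:XM}
X_n(z)=M(z)+\tilde O(1/y),\qquad M(z)=\sum_{m<n}\Big(\frac1{z_m-x_{m+1}}-G_m(z_m)\Big).
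\end{equation}

\subsection{Exponential moments}
Let $z,w\in\mathcal D$ lie in either half-plane, with $|\Im z|,|\Im w|\ge y$. The conditional mean of the product of the $m$-th increments of $M(z)$ and $M(w)$ is
\[
-\frac{G_m(z_m)-G_m(w_m)}{z_m-w_m}-G_m(z_m)G_m(w_m).
\]
By \eqref{eq:local}, replacing $G_m$ by $1/h_m$ costs $\tilde O(q^{-1/2}\min(|\Im z_m|,|\Im w_m|)^{-2})$. When $|z_m-w_m|\le|\Im z_m|/4$ we use for this Cauchy's estimate on the disc of radius $|\Im z_m|/2$ around $z_m$. On that disc $|h_m|$ and $\Im h_m$ vary by bounded factors, by the Schwarz--Pick lemma. So by \eqref{eq:sum} and \eqref{eq:C}, on $\Omega_n$ the bracket of $M(z)$ and $M(w)$ is
\begin{multline}\label{eq:br}
\sum_{m<n}\Big(\frac1{h_n(z)h_n(w)-m}-\frac1{h_n(z)h_n(w)}\Big)+\tilde O(1/y)\\
=\E\mathcal X(z)\mathcal X(w)+\tilde O(1/y).
\end{multline}

\begin{proof}[Proof of Proposition \ref{prop:field}(c)]
We may assume $y\ge\vt^{-C_0}$. Let $N=\sum a_iM(z_i)$, stopped at the first time when \eqref{eq:local} fails. Its increments $N_m$ are $O(1/y)$. If $C_0$ is large, then before stopping $|\Im G_m(z_m)|\le2(y_m-y_{m+1})$ along each characteristic. Hence $\sum\E_m|N_m|^2=O(\log q)$, and
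\[
P=\prod_m\E_me^{N_m}=\exp\Big(\frac12\sum_m\E_mN_m^2+O(\log q/y)\Big)
\]
satisfies $q^{-C}\le|P|\le q^C$. Moreover $\E[e^N/P]=1$.

The same facts for $2\Re N$ give $\E|e^N|^2\le q^C$. So the complement of $\Omega_n$ contributes a superpolynomially small amount to $\E[e^N/P]$. On $\Omega_n$, \eqref{eq:XM} and \eqref{eq:br} give $e^N/P=e^Z(1+\tilde O(1/y))/\E e^{\mathcal Z}$. Therefore
\[
\E_*e^Z=\E e^{\mathcal Z}+\tilde O(1/y)\big(1+\E_*|e^Z|\big).
\]
For large $C_0$ the factor $\tilde O(1/y)$ tends to zero. Applying the last formula to $\Re Z$, and using $\E|e^{\mathcal Z}|\ge1$, we get $\E_*|e^Z|\le2\E|e^{\mathcal Z}|$. This completes the proof.
\end{proof}

\end{document}
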